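\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\dc}{\mathord{\downarrow}}
\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\ex}{\rightsquigarrow}
\newcommand{\exs}{\rightsquigarrow^{*}}
\newcommand{\expar}{\rightsquigarrow_{\parallel}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nt}[2]{\langle #1,#2\rangle}

\title{Downward closures of indexed languages via confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
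\maketitle

\begin{abstract}
Mandel, Mascle and Zetzsche proved that a non-deterministic automaton for the
downward closure of an indexed language can be computed in triply exponential
time, and that this is optimal.

We give a short proof of their upper bound. It rests on one rewriting rule for
stacks, of the form $u\ex uvu$. The rule never shrinks the downward closure, it
is confluent, and using it in both directions brings every stack down to
exponential height. It therefore suffices to cut off the stack at that height and
add the rule to the grammar. The result is a context-free grammar of doubly
exponential size with the same downward closure. The proof needs no summaries,
no unfoldings and no structure theory of semigroups.
\end{abstract}

\section{Introduction}

\paragraph{Downward closures.}
Deleting letters from the words of a language $L$ in all possible ways yields its
\emph{downward closure} $L\dc$. This language is regular whatever $L$
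is~\cite{Higman,Haines}, which makes it a convenient finite-state substitute for
an infinite-state system. The proof of regularity neither produces an automaton
nor bounds its size, so both questions must be settled anew for each class of
languages. For context-free grammars, the closure is
computable~\cite{vanLeeuwen,Courcelle}, and a non-deterministic finite automaton
(NFA) of exponential size suffices~\cite{BLS}.

\paragraph{Indexed languages.}
In Aho's indexed grammars~\cite{Aho}, each non-terminal has a stack, and a
branching production hands a copy of it to both children.
Zetzsche~\cite{Zetzsche} showed that their downward closures are computable, and
his method was extended to higher orders~\cite{HKO,CPSW}. These algorithms search
through candidate automata and give no time bound.

The complexity was determined by Mandel, Mascle and Zetzsche~\cite{MMZ}: an NFA
can be computed in triply exponential time, and triply exponentially many states
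are sometimes necessary. Their proof of the upper bound is the only one we know.
It compresses each stack into a \emph{summary}, a nested structure adapted
from~\cite{GMT}, which is organized by Green's relations and bounded by means of
two theorems of Jecker~\cite{Jecker}. The summaries become the non-terminals of a
context-free grammar.

\paragraph{Contribution.}
We give a simpler proof of this upper bound, for all indexed grammars and
including the running time. It quotes only two standard results, both also used
in~\cite{MMZ}: the emptiness test for indexed grammars and the NFA construction
for context-free grammars. We do not revisit the lower bounds.

\paragraph{Why is the proof shorter?}
A context-free grammar that remembers a bounded part of the stack may reconstruct
the forgotten part differently in different branches. In an indexed grammar, these
branches have to share one stack. In~\cite{MMZ}, the shared stack is written down
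explicitly, as an \emph{unfolding} of the summary tailored to the number of pops
to come. One must then check that unfoldings are compatible with each case of the
push and pop operations on summaries.

Here, the shared stack exists by confluence, and we never describe it. We thus
need no canonical compressed form either: the non-terminals of our grammar carry
ordinary stacks.

\paragraph{Key ingredients.}
We rewrite stacks by \emph{expansions} $xuy\ex xuvuy$, where $u$ is a product of
several factors that have the same idempotent effect on the non-terminals, and
$v$ has this effect too. We prove three facts.
\begin{enumerate}[nosep]
\item An expansion can only enlarge the downward closure (Lemma~\ref{lem:mono}).
\item Expansion is confluent (Proposition~\ref{prop:confl}).
\item A stack of a certain exponential height has an expansion in common with a
shorter stack (Lemma~\ref{lem:short}).
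\end{enumerate}

Several ideas come from~\cite{MMZ}: the passage through a context-free grammar,
the information attached to stack symbols, and the observation that pushing a
cycle is harmless (their pump rule). An expansion is their skip rule read
backwards, and the first fact rests on their pigeonhole argument. The new step is
to prove that this rule is confluent and to let confluence replace summaries and
unfoldings. For this we use parallel steps, a standard device in
rewriting~\cite{BN}.

The third fact is in the spirit of the Green--Rees theorem that finitely generated
idempotent semigroups are finite~\cite{GR}. It needs a Ramsey lemma, which is
essentially Jecker's theorem for Boolean matrices~\cite{Jecker}. We prove that
lemma directly, using the fooling sets of communication complexity~\cite{KN}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the
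results. Section~\ref{sec:annot} presents stacks as paths in a finite graph. We
prove the first two facts in Section~\ref{sec:expand} and the third in
Section~\ref{sec:short}. Section~\ref{sec:cfg} builds the context-free grammar.
One routine reduction is in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and languages.}
A \emph{subword} of $w$ is obtained by deleting letters from $w$, and $L\dc$ is
the set of subwords of words in $L$. A \emph{factor} is a contiguous part of a
word, always taken together with its position.

\paragraph{Indexed grammars.}
We use the format of~\cite{MMZ}. An \emph{indexed grammar} $\G=(N,T,I,P,S)$ has
non-terminals $N$, terminals $T$, stack symbols $I$, a start symbol $S\in N$, and
productions $P$. A \emph{term} $A[z]$ is a non-terminal $A$ with a stack
$z\in I^*$, whose top is on the left. We write $A$ for $A[\varepsilon]$. A
\emph{sentential form} is a sequence of terms and terminals. There are four kinds
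of productions, and a derivation step $\Rightarrow$ rewrites one term as follows:
\[
\begin{array}{ll@{\qquad\qquad}ll}
A\to w\colon & A[z]\Rightarrow w \quad (w\in T^*), &
A\to Bf\colon & A[z]\Rightarrow B[fz],\\[2pt]
A\to BC\colon & A[z]\Rightarrow B[z]\,C[z], &
Af\to B\colon & A[fz]\Rightarrow B[z].
\end{array}
\]
The set of terminal words derivable from a sentential form $\alpha$ is
$\Lang(\alpha)$, and $\Lang(\G)=\Lang(S)$. The size of $\G$ is
$|\G|=|N|+|P|+\sum_{A\to w\in P}|w|$. We assume that $P\neq\emptyset$ and that
every symbol of $T\cup I$ occurs in a production.

Let $\alpha[z]$ be the result of appending $z$ at the bottom of every stack in
$\alpha$. We use two properties of derivations.
\begin{enumerate}[label=(D\arabic*),nosep,leftmargin=*]
\item If $\alpha\der\beta$, then $\alpha[z]\der\beta[z]$.
\item If $w\in\Lang(A[fz])$, then there is $\alpha\in(N\cup T)^*$ with
$A[f]\der\alpha$ and $w\in\Lang(\alpha[z])$.
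\end{enumerate}
The first is clear. For the second, cut each branch of the derivation tree at the
first node whose stack is $z$, if there is one.

\paragraph{Complexity.}
A function of $m$ is exponential, doubly exponential, etc., if it is bounded by
$2^{p(m)}$, $2^{2^{p(m)}}$, etc., for a polynomial $p$. These are the two results
we quote.

\begin{theorem}[{\cite{Aho}, \cite[Theorem~7.12]{Engelfriet}}]\label{thm:empty}
Whether an indexed grammar generates the empty language is decidable in
exponential time.
\end{theorem}

\begin{theorem}[{\cite[Section~3 and Corollary~6]{BLS}}]\label{thm:cfg}
From a context-free grammar $\C$, an NFA for $\Lang(\C)\dc$ with $2^{O(|\C|)}$
states can be constructed in exponential time.
\end{theorem}

\section{Main results}\label{sec:results}

\paragraph{Non-deterministic automata.}
Our goal is the main theorem of~\cite{MMZ}.

\begin{theorem}[{\cite[Theorem~3.1]{MMZ}}]\label{thm:main}
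There is an algorithm that receives an indexed grammar $\G$, runs in triply
exponential time, and outputs an NFA of triply exponential size that accepts
$\Lang(\G)\dc$.
\end{theorem}

It follows by applying Theorem~\ref{thm:cfg} to the grammar provided by the next
statement.

\begin{theorem}\label{thm:reduction}
From an indexed grammar $\G$ with $n$ non-terminals, one can compute in doubly
exponential time a context-free grammar $\C$ of size $|\G|^{2^{O(n^4)}}$ such that
\[\Lang(\G)\subseteq\Lang(\C)\subseteq\Lang(\G)\dc.\]
\end{theorem}

\paragraph{Deterministic automata.}
As noted in~\cite{MMZ}, the subset construction then gives a deterministic
automaton for $\Lang(\G)\dc$ in quadruply exponential time.

\medskip
The remaining sections prove Theorem~\ref{thm:reduction}. We fix
$\G=(N,T,I,P,S)$ and put $n=|N|$.

\section{Annotating stacks}\label{sec:annot}

\paragraph{Productive non-terminals.}
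A term can be ignored in the downward closure only if it derives some terminal
word. So we keep track of the sets $\U(z)=\{A\in N\mid \Lang(A[z])\neq\emptyset\}$.
For $X\subseteq N$, $f\in I$ and terms $s,t$, define
\begin{align*}
A\in f\cdot X &\iff A[f]\der\alpha \text{ for some }\alpha\in(X\cup T)^*,\\
s\vdash_X t &\iff s\der\alpha\,t\,\beta \text{ for some }\alpha,\beta\in(X\cup T)^*.
\end{align*}
The relation $\vdash_X$ is reflexive and transitive. From (D1) and (D2) we get
\begin{gather}
\U(fz)=f\cdot\U(z),\label{eq:U}\\
s\vdash_{\U(z)}t \;\implies\; \Lang(t[z])\dc\subseteq\Lang(s[z])\dc.\label{eq:incl}
\end{gather}

\paragraph{The stack graph.}
The \emph{stack graph} has the vertex set $N\times 2^N$. Whenever
$A\vdash_X B[f]$, it has an edge $e$ with label $f$ from $(B,f\cdot X)$ to
$(A,X)$. Thus edges point down the stack: pushing $f$ leads from $A$ up to $B$.
The effect of popping is recorded by the relation
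\[ M_e=\{(C,C')\in N\times N\mid C[f]\vdash_X C'\}. \]
The graph, the relations $M_e$ and the set $\U(\varepsilon)$ can be computed in
exponential time by emptiness tests (Appendix~\ref{app}).

We regard paths as words of edges. An \emph{annotated stack} is a path $z$,
possibly empty, that ends in $(S,\U(\varepsilon))$. Its first vertex is its
\emph{head}. In the notations $A[z]$ and $\U(z)$, it stands for its sequence of
labels. By~\eqref{eq:U}, the second component of the head of $z$ is $\U(z)$. We
abbreviate
\[ \D_A(z)=\Lang(A[z])\dc. \]

\paragraph{Types.}
For a path $x=e_1\cdots e_m$, let $M_x=M_{e_1}\cdots M_{e_m}$, composing relations
from left to right. We write $A\xrightarrow{x}B$ for $(A,B)\in M_x$. The
\emph{type} of $x$ consists of its first vertex, its last vertex and $M_x$. It is
\emph{idempotent} if the two vertices coincide and $M_xM_x=M_x$.

Replacing a factor of a path by a path of the same type does not change the type
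of the whole. A product of one or more paths of the same idempotent type again has
that type.

\begin{lemma}\label{lem:basic}
Let $xz$, $ez$ and $ez'$ be annotated stacks, where $e$ is an edge.
\begin{enumerate}[label=(\alph*),nosep]
\item If $x$ leads from $(B,Y)$ to $(A,X)$, then $\D_B(xz)\subseteq\D_A(z)$.
\item If $A\xrightarrow{x}B$, then $\D_B(z)\subseteq\D_A(xz)$.
\item If $\D_B(z)\subseteq\D_B(z')$ for all $B$ with $A\xrightarrow{e}B$, then
$\D_A(ez)\subseteq\D_A(ez')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is one edge, (a) and (b) are instances of~\eqref{eq:incl}. The general case
follows by induction on $|x|$.

For (c), let $f$ be the label of $e$ and let $w\in\Lang(A[ez])$. Take $\alpha$ as
in (D2). Since $w\in\Lang(\alpha[z])$, all non-terminals of $\alpha$ are in
$\U(z)$. So each such non-terminal $B$ satisfies $A\xrightarrow{e}B$, and hence
$\D_B(z)\subseteq\D_B(z')$. Therefore $w\in\Lang(\alpha[z'])\dc$, which is
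contained in $\D_A(ez')$ by (D1).
\end{proof}

\section{Expanding stacks}\label{sec:expand}

\begin{definition}
An \emph{anchor} is a path $u=u_1\cdots u_n$, where the $n$ \emph{blocks} $u_i$
are non-empty and have the same idempotent type. If $xuy$ is a path, $u$ is an
anchor, and $v$ is a path of the same type as $u$, then we write
\[ xuy\ex xuvuy. \]
If $z\exs z'$, we call $z'$ an \emph{expansion} of $z$.
\end{definition}

Expansion preserves types. In particular, an expansion of an annotated stack is an
annotated stack with the same head.

\paragraph{Expansion loses nothing.}
A branch that pops an anchor must repeat a non-terminal between blocks. At that
point it can also pop the inserted material.

\begin{lemma}\label{lem:mono}
If $z$ is an annotated stack and $z\exs z'$, then $\D_A(z)\subseteq\D_A(z')$ for
all $A\in N$.
\end{lemma}

\begin{proof}
It suffices to treat one step $xuy\ex xuvuy$, with $u=u_1\cdots u_n$. By
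Lemma~\ref{lem:basic}(c), we may assume that $x$ is empty. Call $B\in N$
\emph{bad for} a suffix $u'$ of $u$ if $\D_B(u'y)\not\subseteq\D_B(u'vuy)$. We
must show that no non-terminal is bad for $u$.

Suppose $A_0$ is. By Lemma~\ref{lem:basic}(c), if $B$ is bad for $eu'$, then some
$B'$ with $B\xrightarrow{e}B'$ is bad for $u'$. Following this through $u$, we
obtain
\[A_0\xrightarrow{u_1}A_1\xrightarrow{u_2}\cdots\xrightarrow{u_n}A_n,
\qquad\text{with each $A_i$ bad for $u_{i+1}\cdots u_n$.}\]
There are $i<j$ with $A_i=A_j$, so $(A_i,A_i)\in M_{u_{i+1}\cdots u_j}=M_u$. Put
$u'=u_{i+1}\cdots u_n$. The path $u'v\,u_1\cdots u_i$ has the type of $u$, so
Lemma~\ref{lem:basic}(b) gives
\[ \D_{A_i}(u'y)\subseteq\D_{A_i}(u'v\,u_1\cdots u_i\;u'y)=\D_{A_i}(u'vuy). \]
Thus $A_i$ is not bad for $u'$, a contradiction.
\end{proof}

\paragraph{Confluence.}
We first check that an anchor survives steps performed inside it.

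\begin{lemma}\label{lem:anchor}
Every expansion of an anchor is an anchor of the same type.
\end{lemma}

\begin{proof}
Consider one step, which replaces an anchor $p=p_1\cdots p_n$ inside the anchor
$u=u_1\cdots u_n$ by $pqp$. There are only $n-1$ boundaries between the blocks of
$u$. So one of the $n$ blocks $p_j$ is split by none of them, and lies inside a
single block $u_i$. Since
\[ pqp=p_1\cdots p_{j-1}\,(p_j\cdots p_n\,q\,p_1\cdots p_j)\,p_{j+1}\cdots p_n, \]
the step amounts to replacing $p_j$ by a non-empty path of the same type. This
alters only $u_i$ and preserves its type.
\end{proof}

\begin{proposition}\label{prop:confl}
Any two expansions of a path have a common expansion.
\end{proposition}

\begin{proof}
Write $z\expar y$ if $y$ arises from $z$ by selecting pairwise disjoint anchors
(possibly none) and replacing each selected $p$ by some $pqp$, with $q$ of the
type of $p$. Then ${\ex}\subseteq{\expar}\subseteq{\exs}$. We claim:
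\begin{equation}\label{eq:strip}
\text{if $z\ex z'$ and $z\expar y$, then there is $y'$ with
$y\exs y'$ and $z'\expar y'$.}
\end{equation}
Let $z=x_1ux_2$ and $z'=x_1uvux_2$, where $u$ is the anchor of the step $z\ex z'$.

\emph{Case 1: $u$ lies inside a selected anchor $p$.} By Lemma~\ref{lem:anchor},
the step $z\ex z'$ turns $p$ into an anchor $p'$ of the same type. Let $y'$ be $y$
with the corresponding factor $pqp$ replaced by $p'qp'$. Then $y\exs y'$ in two
steps, and $z'\expar y'$.

\emph{Case 2: no selected anchor contains $u$.} If a selected anchor $p$ has its
first edge in $x_1$, then it lies in $x_1u$. We view its replacement as inserting
$pq$ before it, which changes only $x_1$. If it has its last edge in $x_2$, then
it lies in $ux_2$. We view its replacement as inserting $qp$ after it, which
changes only $x_2$. All other selected anchors lie in $u$. Hence $y=x_1'u'x_2'$
with
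\[ u\expar u',\qquad x_1u\expar x_1'u',\qquad ux_2\expar u'x_2'. \]
By Lemma~\ref{lem:anchor}, $u'$ is an anchor of the same type as $u$. So
$y'=x_1'u'\,v\,u'x_2'$ satisfies $y\ex y'$ and $z'=(x_1u)\,v\,(ux_2)\expar y'$.
This proves~\eqref{eq:strip}.

By iteration, \eqref{eq:strip} also holds with $z\exs z'$ in place of $z\ex z'$.
In particular, if $z\exs z'$ and $z\ex y$, then $z'$ and $y$ have a common
expansion. The proposition follows by induction on the number of steps from $z$ to
the second expansion.
\end{proof}

\section{Shortening stacks}\label{sec:short}

Put
\[ c=3n\,2^{2n^2+n},\qquad K=(2n+2)\,c,\qquad R=K^{n^2+1}=2^{O(n^4)}. \]
The following Ramsey lemma is proved at the end of this section.

\begin{lemma}\label{lem:ramsey}
Every path of length $R$ contains $2n+1$ consecutive non-empty factors of the same
idempotent type.
\end{lemma}

\paragraph{One step up, one step down.}
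The lemma lets us shorten a stack by expanding it and then undoing a different
expansion.

\begin{lemma}\label{lem:short}
For every annotated stack $z$ of length $R$, there are annotated stacks $z^-$ and
$z^+$ with $|z^-|<R$, $|z^+|\le 2R$, $z\ex z^+$ and $z^-\ex z^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ramsey}, $z=x\,uvu'\,y$, where $u$ and $u'$ are anchors, $v$ is
non-empty, and all three have the same type. Let
\[ z^-=x\,uu'\,y,\qquad z^+=x\,uvu'uu'\,y. \]
We obtain $z^+$ from $z$ by replacing $u'$ with $u'uu'$, and from $z^-$ by
replacing $u$ with $u(vu')u$.
\end{proof}

\paragraph{The rank of a path.}
Let $x$ be a path. For $\pi=(A,B)$ and $\rho=(A',B')$ in $M_x$, write
$\pi\rhd_x\rho$ if $A\xrightarrow{x}B'$. This relation is reflexive. A
\emph{fooling set} of $x$ is a set $F\subseteq M_x$ on which $\rhd_x$ is
antisymmetric. Its \emph{weight} is $|F|$ plus the number of pairs
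$(\pi,\rho)\in F\times F$ for which $\pi\rhd_x\rho$ fails. The \emph{rank}
$\rk(x)$ is the largest weight of a fooling set of $x$.

Two members of $M_x$ with the same first component are related in both directions.
Hence $|F|\le n$, and $0\le\rk(x)\le n+n(n-1)=n^2$.

Now let $x=x_1\cdots x_K$, and let $F$ be a fooling set of $x$ of weight $\rk(x)$.
For each $\pi\in F$, fix non-terminals $\pi_0,\dots,\pi_K$ with
$\pi=(\pi_0,\pi_K)$ and
\[\pi_0\xrightarrow{x_1}\pi_1\xrightarrow{x_2}\cdots\xrightarrow{x_K}\pi_K.\]

\begin{lemma}\label{lem:rank}
For $1\le k\le K$, we have $\rk(x_k)\ge\rk(x)$. If equality holds, then:
\begin{enumerate}[label=(\alph*),nosep]
\item if $\pi,\rho\in F$ and $\pi\rhd_x\rho$, then
$\pi_{k-1}\xrightarrow{x_k}\rho_k$;
\item if $A\xrightarrow{x_k}B$, then $A\xrightarrow{x_k}\pi_k$ and
$\pi_{k-1}\xrightarrow{x_k}B$ for some $\pi\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
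For $\pi\in F$, let $\hat\pi=(\pi_{k-1},\pi_k)\in M_{x_k}$. If
$\hat\pi\rhd_{x_k}\hat\rho$, then following $\pi$ before $x_k$ and $\rho$ after it
shows that $\pi\rhd_x\rho$. Hence $\pi\mapsto\hat\pi$ is injective, and its image
$\hat F$ is a fooling set of $x_k$ of weight at least $\rk(x)$. If (a) fails, then
this weight is strictly larger. If (b) fails for $(A,B)$, then
$(A,B)\notin\hat F$, and $\hat F\cup\{(A,B)\}$ is a fooling set of larger weight.
In both cases, $\rk(x_k)>\rk(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
For $0\le j\le n^2+1$, let $r_j$ be the largest rank of a factor of length $K^j$.
By Lemma~\ref{lem:rank}, $n^2\ge r_0\ge\dots\ge r_{n^2+1}\ge 0$, so $r_j=r_{j+1}$
for some $j$. Take a factor $x$ of length $K^{j+1}$ and rank $r_{j+1}$, and cut it
into pieces $x_1,\dots,x_K$ of length $K^j$. All pieces have the same rank as $x$,
so Lemma~\ref{lem:rank}(a) and (b) apply to each. With $F$ as above and $0<k<K$,
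let
\[
\mathit{In}_k=\{(A,\pi)\in N\times F\mid A\xrightarrow{x_{k+1}}\pi_{k+1}\},\qquad
\mathit{Out}_k=\{(\rho,B)\in F\times N\mid \rho_{k-1}\xrightarrow{x_k}B\}.
\]
We claim that for $0<k$ and $k+3\le\ell<K$,
\begin{equation}\label{eq:inout}
A\xrightarrow{x_{k+1}\cdots x_\ell}B\iff
\exists\,\pi,\rho\in F\colon\
(A,\pi)\in\mathit{In}_k,\ \ \pi\rhd_x\rho,\ \ (\rho,B)\in\mathit{Out}_\ell.
\end{equation}
From right to left, go from $A$ to $\pi_{k+1}$, then to $\rho_{k+2}$ by (a), then
along $\rho$ to $\rho_{\ell-1}$, and finally to $B$. From left to right, let
\[A\xrightarrow{x_{k+1}}A'\xrightarrow{x_{k+2}\cdots x_{\ell-1}}B'
\xrightarrow{x_\ell}B.\]
Applying (b) to the first and the last arrow gives $\pi,\rho\in F$ with
\[(A,\pi)\in\mathit{In}_k,\qquad \pi_k\xrightarrow{x_{k+1}}A',\qquad
B'\xrightarrow{x_\ell}\rho_\ell,\qquad (\rho,B)\in\mathit{Out}_\ell.\]
The route from $\pi_0$ through $\pi_k$, $A'$, $B'$ and $\rho_\ell$ to $\rho_K$
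shows that $\pi\rhd_x\rho$. This proves~\eqref{eq:inout}.

Colour each $k$ with $0<k<K$ by $\mathit{In}_k$, $\mathit{Out}_k$, the vertex
between $x_k$ and $x_{k+1}$, and $k\bmod 3$. There are at most $c$ colours and
$K-1>(2n+1)c$, so some $2n+2$ indices share a colour. By~\eqref{eq:inout}, all
factors delimited by two of these indices have the same type. Among them are
$2n+1$ consecutive factors, as well as the product of the first two. Hence this
type is idempotent.
\end{proof}

\section{Building the context-free grammar}\label{sec:cfg}

\paragraph{Definition of the grammar.}
The non-terminals of $\C$ are the pairs $\nt{A}{z}$, where $A\in N$ and $z$ is an
annotated stack of length at most $2R$. The start symbol is
$\nt{S}{\varepsilon}$. The productions are all those of the following forms over
these non-terminals:
\[
\begin{array}{lll}
\text{(C1)}&\nt{A}{z}\to w &\text{if $A\to w\in P$,}\\
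\text{(C2)}&\nt{A}{z}\to\nt{B}{z}\nt{C}{z} &\text{if $A\to BC\in P$,}\\
\text{(C3)}&\nt{A}{z}\to\nt{B}{ez}
 &\text{if $A\to Bf\in P$, and $e$ has label $f$ and starts in $\{B\}\times2^N$,}\\
\text{(C4)}&\nt{A}{ez}\to\nt{B}{z} &\text{if $Af\to B\in P$, and $e$ has label $f$,}\\
\text{(C5)}&\nt{A}{z}\to\nt{A}{z'} &\text{if $z\ex z'$ or $z'\ex z$.}
\end{array}
\]

\paragraph{Correctness of the construction.}
To simulate $\G$, the grammar $\C$ shortens its stack whenever the length reaches
$R$, and reverses this before the matching pop.

\begin{proposition}\label{prop:complete}
$\Lang(\G)\subseteq\Lang(\C)$.
\end{proposition}

\begin{proof}
To each annotated stack $z$ we assign an annotated stack $\overline z$ with the
same head and $|\overline z|<R$. Let $\overline\varepsilon=\varepsilon$. Let
$\overline{ez}$ be $e\overline z$ if $|e\overline z|<R$, and otherwise the stack
$(e\overline z)^-$ of Lemma~\ref{lem:short}. By (C5), the non-terminals
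$\nt{A}{e\overline z}$ and $\nt{A}{\overline{ez}}$ derive each other.

We show the following by induction on the length of the derivation in $\G$: if $z$
has head $(H,X)$, $H\vdash_X A$ and $A[z]\der w\in T^*$, then
$\nt{A}{\overline z}\der w$ in $\C$. The proposition is the case $z=\varepsilon$,
$A=S$. Consider the first production used.
\begin{itemize}
\item $A\to w$. Apply (C1).
\item $A\to BC$. Both $B[z]$ and $C[z]$ derive terminal words, so
$B,C\in\U(z)=X$. Hence $H\vdash_X B$ and $H\vdash_X C$. Apply (C2) and the
induction hypothesis.
\item $A\to Bf$. Then $H\vdash_X B[f]$, so there is an edge $e$ with label $f$
from $(B,f\cdot X)$ to $(H,X)$. By (C3),
$\nt{A}{\overline z}\Rightarrow\nt{B}{e\overline z}\der\nt{B}{\overline{ez}}$. The
induction hypothesis applies to $B[ez]$, since $B\vdash_{f\cdot X}B$.
\item $Af\to B$. Then $z=ez'$, where $e$ has label $f$ and ends in a vertex
$(H',X')$ with $H'\vdash_{X'}H[f]$ and $X=f\cdot X'$. From $H\vdash_X A$, (D1) and
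the definition of $f\cdot X'$, we get $H[f]\vdash_{X'}A[f]$. Thus
$H'\vdash_{X'}B$, and the induction hypothesis applies to $B[z']$. By (C4),
$\nt{A}{\overline{z}}\der\nt{A}{e\overline{z'}}\Rightarrow\nt{B}{\overline{z'}}$.
\qedhere
\end{itemize}
\end{proof}

For the other inclusion, we let each stack stand for all of its expansions.

\begin{proposition}\label{prop:sound}
$\Lang(\C)\subseteq\Lang(\G)\dc$.
\end{proposition}

\begin{proof}
Assign to $\nt{A}{z}$ the language
\[ \E_A(z)=\bigcup_{z\exs z'}\D_A(z'). \]
We check that in each production of $\C$, the language of the right-hand side is
contained in that of the left-hand side. By induction on derivations, all terminal
words derived from $\nt{A}{z}$ then lie in $\E_A(z)$. This suffices, because
$\E_S(\varepsilon)=\D_S(\varepsilon)=\Lang(\G)\dc$.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item We have $w\in\D_A(z)\subseteq\E_A(z)$.
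\item Let $z_1,z_2$ be expansions of $z$. By Proposition~\ref{prop:confl}, they
have a common expansion $z'$. By Lemma~\ref{lem:mono},
\[\D_B(z_1)\,\D_C(z_2)\subseteq\D_B(z')\,\D_C(z')\subseteq\D_A(z')
\subseteq\E_A(z).\]
\item Every expansion of $ez$ has the form $xez'$ with $z\exs z'$. Indeed, a step
applied to such a path either has its anchor $u$ inside $z'$, or inserts $uv$
before an anchor $u$ that begins in $xe$, which changes only $x$. Expansion
preserves the head, so $x$ is a cycle at the first vertex of $e$, which lies in
$\{B\}\times 2^N$. Lemma~\ref{lem:basic}(a) and the production $A\to Bf$ give
\[\D_B(xez')\subseteq\D_B(ez')\subseteq\D_A(z')\subseteq\E_A(z).\]
\item If $z\exs z'$, then $ez\exs ez'$, so
$\D_B(z')\subseteq\D_A(ez')\subseteq\E_A(ez)$.
\item We show that $z\ex z'$ implies $\E_A(z)=\E_A(z')$. The inclusion
$\supseteq$ is clear. For $\subseteq$, let $z\exs z_1$. By
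Proposition~\ref{prop:confl}, $z_1$ and $z'$ have a common expansion $z_2$. By
Lemma~\ref{lem:mono}, $\D_A(z_1)\subseteq\D_A(z_2)\subseteq\E_A(z')$.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Putting it all together.}
The stack graph has at most $n^2\,2^n|I|$ edges, so there are at most
$(n^2\,2^n|I|+1)^{2R}$ annotated stacks of length at most $2R$. The size of $\C$
is polynomial in this number and $|\G|$, hence at most $|\G|^{2^{O(n^4)}}$. To
test whether $z\ex z'$, try the at most $(2R+1)^{n+1}$ ways of placing the blocks
of an anchor in $z$. Each placement leaves at most one candidate for $v$, and it
remains to compare types. So $\C$ can be computed in doubly exponential time.
Together with Propositions~\ref{prop:complete} and~\ref{prop:sound}, this proves
Theorem~\ref{thm:reduction}, and hence Theorem~\ref{thm:main}.

\section{Conclusion}

The downward closure of an indexed language does not change if the stack is
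limited to exponential height, provided that it may be expanded and contracted by
the rule $u\ex uvu$. The three exponentials each have one source: the Ramsey bound
on the height, the number of stacks of that height, and the passage from a
context-free grammar to an NFA. By the lower bound of~\cite{MMZ}, none of them can
be removed.

\begin{thebibliography}{99}

\bibitem{Aho} A.~V. Aho. Indexed grammars---an extension of context-free grammars.
\emph{J. ACM}, 15(4):647--671, 1968.

\bibitem{BN} F.~Baader and T.~Nipkow. \emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{BLS} G.~Bachmeier, M.~Luttenberger, and M.~Schlund. Finite automata for
the sub- and superword closure of CFLs: Descriptional and computational
complexity. In \emph{LATA 2015}, LNCS 8977, pages 473--485. arXiv:1410.2737.

\bibitem{CPSW} L.~Clemente, P.~Parys, S.~Salvati, and I.~Walukiewicz. The diagonal
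problem for higher-order recursion schemes is decidable. In \emph{LICS 2016}.

\bibitem{Courcelle} B.~Courcelle. On constructing obstruction sets of words.
\emph{Bull. EATCS}, 44, 1991.

\bibitem{Engelfriet} J.~Engelfriet. Iterated stack automata and complexity
classes. \emph{Inf. Comput.}, 95(1):21--75, 1991.

\bibitem{GMT} H.~Gimbert, C.~Mascle, and P.~Totzke. Optimal sequential flows.
arXiv:2511.13806, 2025.

\bibitem{GR} J.~A. Green and D.~Rees. On semi-groups in which $x^r=x$.
\emph{Proc. Cambridge Philos. Soc.}, 48:35--40, 1952.

\bibitem{HKO} M.~Hague, J.~Kochems, and C.-H.~L. Ong. Unboundedness and downward
closures of higher-order pushdown automata. In \emph{POPL 2016}.

\bibitem{Haines} L.~H. Haines. On free monoids partially ordered by embedding.
\emph{J. Combin. Theory}, 6(1):94--98, 1969.

\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.}~(3), 2:326--336, 1952.

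\bibitem{Jecker} I.~Jecker. A Ramsey theorem for finite monoids. In
\emph{STACS 2021}. arXiv:2101.05895.

\bibitem{KN} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem{vanLeeuwen} J.~van Leeuwen. Effective constructions in
well-partially-ordered free monoids. \emph{Discrete Math.}, 21(3):237--252, 1978.

\bibitem{MMZ} R.~Mandel, C.~Mascle, and G.~Zetzsche. The complexity of downward
closures of indexed languages. In \emph{LICS 2026}. Full version:
arXiv:2601.19466.

\bibitem{Zetzsche} G.~Zetzsche. An approach to computing downward closures. In
\emph{ICALP 2015}.

\end{thebibliography}

\appendix
\section{Additional material from Section~\ref{sec:annot}}\label{app}

To build the stack graph, we must answer exponentially many questions of the forms
\[A\in\U(\varepsilon),\qquad A\in f\cdot X,\qquad A\vdash_X B[f],\qquad
A[f]\vdash_X B.\]
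By Theorem~\ref{thm:empty}, it suffices to reduce each to an emptiness test for an
indexed grammar of polynomial size. The first already is one.

For the second, add a stack symbol $\bot$, a non-terminal $Z$, and the productions
$Z\to\varepsilon$ and $C\bot\to Z$ for all $C\in X$. Then $A[f\bot]$ derives a
terminal word if and only if $A\in f\cdot X$.

To decide $s\vdash_X t$, add in addition a primed copy of $N$, which marks one
branch of the derivation. For the productions $A\to BC$, $A\to Bf$ and $Af\to B$
of $\G$, add respectively
\[A'\to B'C \text{ and } A'\to BC',\qquad A'\to B'f,\qquad A'f\to B'.\]
Productions $A\to w$ are not copied. If $t=B$, add $B'\bot\to Z$. If $t=B[f]$, add
$B'f\to Y$ and $Y\bot\to Z$, where $Y$ is new. The marked branch can now end only
at the term $t$ on top of $\bot$. So the primed copy of $s[\bot]$ derives a
terminal word if and only if $s\vdash_X t$.

In each case, a new start symbol produces the term to be tested with at most two
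pushes.

\end{document}
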